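\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\K}{\mathcal K_\infty}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\y}{\mathbf y}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantitative Oppenheim Conjecture for Individual Forms]{Quantitative Oppenheim Conjecture for Individual Quadratic Forms and Polynomial Error Bounds in Function Fields}
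\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the quantitative Oppenheim conjecture over $\mathbb F_q(\!(x^{-1})\!)$ for every odd $q$ and every rank $n\ge3$. The asymptotic formula, which Han and Soffer Aranov obtained for almost every isotropic form, holds for every irrational isotropic form that is neither ternary nor split quaternary. In those two cases it holds for every Diophantine form, once at most eight rational subspaces are removed, and it can fail without the Diophantine condition. The error terms are polynomial in the quality of rational approximation.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Margulis \cite{Mar}, conjectured by Oppenheim, a non-degenerate indefinite irrational real quadratic form in $n\ge3$ variables takes a dense set of values on $\mathbb Z^n$. The quantitative problem asks how many integral vectors in a large ball are mapped into a given interval. Dani and Margulis \cite{DM} found the sharp lower bound. Eskin, Margulis, and Mozes \cite{EMM} proved the asymptotic formula outside the signatures $(2,1)$ and $(2,2)$. Those signatures require a Diophantine condition, and were settled by Kim \cite{Kim} and by Eskin, Margulis, and Mozes \cite{EMM05}, respectively (see also \cite{KO}). Polynomial error terms are due to Buterus, G\"otze, Hille, and Margulis \cite{BGHM} for $n\ge5$, and to Lindenstrauss, Mohammadi, Wang, and Yang \cite{LMWY} for $n=3$. For effective results when $n=4$, see Lin \cite{Lin}.

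Much less is known in positive characteristic. Mohammadi \cite{Moh} proved the analogue of Margulis' theorem. Spencer \cite{Spe} and Baier and Bhandari \cite{BB} studied diagonal forms by the circle method. Recently, Han and Soffer Aranov \cite[Theorem 1.1]{HA} proved the asymptotic formula for \emph{almost every} isotropic form. Their proof is a second moment argument, so it does not apply to any given form. Here we prove the formula for individual forms, in every odd characteristic.

\subsection{Function Fields}
Let $q$ be a power of an odd prime $p$. We write $\R=\mathbb F_q[x]$, $\mathcal K=\mathbb F_q(x)$, $\K=\mathbb F_q(\!(x^{-1})\!)$, and $\OO=\mathbb F_q[[x^{-1}]]$, with $|x|=q$. The norm $\|\cdot\|$ of a vector, matrix, or polynomial is the largest absolute value of its coefficients. In every dimension, $\vol$ is the Haar measure giving the unit ball mass one. We fix a character $\psi$ of $\K$ that is trivial on $\OO$ but not on $x\OO$. Its values are $p$-th roots of unity.

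\subsection{Quadratic Forms and the Space of Lattices}
Throughout, $Q$ is a non-degenerate isotropic quadratic form on $\K^n$, where $n\ge3$, and $d=n-2$. We use the same letter for a quadratic form and its bilinear form. The form $Q$ is \emph{irrational} if it is not proportional to a form over $\R$. For an integer $t\ge0$, put
\[
M_Q(t)=\min_P\,\max\left\{\|P\|,\ q^{2t}\dist(P,\K Q)\right\},
\]
where $P$ runs over the non-zero quadratic forms over $\R$. Then
\begin{equation}\label{eq:M}
1\le M_Q(t)\le q^{2t},\qquad M_Q(t)\le q^{2j}M_Q(t-j)\quad(0\le j\le t),
\end{equation}
and $M_Q(t)\to\infty$ exactly when $Q$ is irrational. We call $Q$ \emph{Diophantine} if $\dist(P,\K Q)\gg\|P\|^{-A}$ for some $A>0$ and all such $P$. In that case $M_Q(t)\gg q^{2t/(A+1)}$.

We call $Q$ \emph{exceptional} if $n=3$, or if $n=4$ and $Q$ vanishes on a plane in $\K^4$. A \emph{null subspace} is an isotropic line or its orthogonal complement in the first case, and a totally isotropic plane in the second. An irrational exceptional form has at most eight rational null subspaces, because a conic is determined by five points or five tangents, and a quadric surface by three skew lines.

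After multiplying $Q$ by a scalar, we may assume that $q^{-2n}<|\det Q|\le q^{-n}$. Splitting off a hyperbolic plane, diagonalizing, and rescaling the coordinates, we get $Q=Q_0\circ g_0$, where $\det g_0=1$ and
\[
Q_0(\vv)=2v_1v_n+Q'(\vv'),\qquad \vv=(v_1,\vv',v_n)\in\K\times\K^d\times\K.
\]
Here $Q'$ is diagonal, and its coefficients have absolute values in $[q^{-2n},1]$. Let $\mathrm G=\{g:\det g=1\}$, let $\mathcal L_n=\mathrm G/\SL_n(\R)$ be the space of lattices $g\R^n$, and let $\Lambda_0=g_0\R^n$. For $\ell\ge1$, let $K_\ell=\{g\in\mathrm G:\|g-1\|\le q^{-\ell}\}$. For $t\in\mathbb Z$, $s\in\K^d$, and $b\in\K$, define
\begin{gather*}
a_t\vv=(x^tv_1,\vv',x^{-t}v_n),\qquad z(b)\vv=(v_1+bv_n,\vv',v_n),\\
u(s)\vv=\left(v_1-Q'(s,\vv')-\tfrac12Q'(s)v_n,\ \vv'+v_ns,\ v_n\right).
\end{gather*}
The matrices $a_t$ and $u(s)$ preserve $Q_0$, whereas $Q_0(z(b)\vv)=Q_0(\vv)+2bv_n^2$. The matrices $u(s)$ and $z(b)$ commute, and conjugation by $a_t$ sends them to $u(x^ts)$ and $z(x^{2t}b)$. We study the probability measures
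\[
\mu_t(f)=\int_{\OO^d}f(a_tu(s)\Lambda_0)\,ds
\]
on $\mathcal L_n$. The measure $\mu_t$ is invariant under $u(x^t\OO^d)$, and $\mu_t=(a_j)_*\mu_{t-j}$.

\subsection{Main Results}
Fix a ball $I_0\supseteq\OO$ in $\K$. For a ball $I\subseteq I_0$, let
\[
N_Q(I,t)=\#\{\vv\in\R^n:Q(\vv)\in I,\ \|\vv\|\le q^t\}.
\]
The lattice $\R^n$ has covolume $q^{-n}$, so the expected main term is
\[
q^n\vol\{\vv\in\K^n:Q(\vv)\in I,\ \|\vv\|\le q^t\}=C_Qq^{(n-2)t}\vol(I)+O(1).
\]
This identity defines $C_Q>0$; see \cite[Theorem 1.2]{HA} or \S\ref{sec:reduction}.

\begin{theorem}\label{thm:main}
There exists $\kappa=\kappa(n,q)>0$ with the following property. If $Q$ is not exceptional, then for every ball $I\subseteq I_0$ and every $t\ge0$,
\begin{equation}\label{eq:main}
N_Q(I,t)=q^{(n-2)t}\left(C_Q\vol(I)+O_{Q,I_0}\left(M_Q(t)^{-\kappa}\right)\right).
\end{equation}
If $Q$ is exceptional, then \eqref{eq:main} holds with $\ge$ in place of $=$.
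\end{theorem}

In particular, $N_Q(I,t)\sim C_Qq^{(n-2)t}\vol(I)$ for every irrational non-exceptional form, and there is a power saving for every Diophantine one.

For an exceptional form, let $N_Q^*(I,t)$ count only the vectors that lie in no rational null subspace. If $W$ is a rational subspace of the same dimension as some null subspace, let $w$ be its primitive Pl\"ucker vector, and let $\rho(W)$ be the distance from $w$ to the Pl\"ucker vectors of the null subspaces of that dimension. Put
\[
H_Q(t)=\min_{W\text{ not null}}\max\{\|w\|,\ q^{t/2}\rho(W)\}.
\]
This tends to infinity for every $Q$.

\begin{theorem}\label{thm:exc}
Let $Q$ be exceptional and Diophantine. There exists $\kappa=\kappa(Q)>0$ such that for every ball $I\subseteq I_0$ and every $t\ge0$,
\[
N_Q^*(I,t)=q^{(n-2)t}\left(C_Q\vol(I)+O_{Q,I_0}\left(q^{-\kappa t}+H_Q(t)^{-1}\right)\right).
\]
In particular, $N_Q^*(I,t)\sim C_Qq^{(n-2)t}\vol(I)$.
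\end{theorem}

Suppose that $Q$ is irrational and its coefficients are algebraic over $\mathcal K$. Liouville's inequality, applied to the equations defining $\K Q$ and the null subspaces, shows that $Q$ is Diophantine and that $\rho(W)\gg\|w\|^{-A}$ for some $A$ and all non-null $W$. Writing $N_Q^*=N_Q$ for non-exceptional forms, we obtain the following.

\begin{corollary}
If $Q$ is irrational with algebraic coefficients, then for some $\delta<1$,
\[
N_Q^*(I,t)=C_Qq^{(n-2)t}\vol(I)+O_{Q,I_0}\left(q^{\delta(n-2)t}\right).
\]
\end{corollary}

Neither use of the Diophantine condition can be omitted.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item If $N_Q(I,t)=q^{(n-2)t}(C_Q\vol(I)+O(q^{-\kappa t}))$ for some $\kappa>0$, uniformly over balls $I\subseteq\OO$, then $Q$ is Diophantine.
\item For $n=3$ and for $n=4$ there are irrational exceptional forms, with no rational null subspace, such that $\limsup_{t}q^{-(n-2)t}N_Q(\OO,t)=\infty$.
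\end{enumerate}
\end{proposition}

\begin{remark}
Our exponents are small, and for almost every form the exponent in \cite{HA} is better. That paper also allows any bounded measurable $I$. No statement about a given form can allow this, since one may delete the countable set $Q(\R^n)$ from $I$. By approximation, our asymptotic formulae extend to bounded sets whose boundary has measure zero. Like \cite[Theorem 1.1]{HA}, our results do not cover characteristic two.
\end{remark}

We do not use a classification of invariant measures. Its role is played by the next theorem.

\begin{theorem}\label{thm:inv}
There exist $A,\kappa>0$, depending only on $n$ and $q$, such that for every $K_\ell$-invariant function $f$ on $\mathcal L_n$ with $|f|\le1$, and every $|b|\le q^\ell$,
\[
|\mu_t(f\circ z(b))-\mu_t(f)|\ll q^{A\ell}M_Q(t)^{-\kappa}.
\]
\end{theorem}

To prove it, we let $f$ transform by a character under $z(b)$, and we average it over growing balls in the group $u(\K^d)$. At each scale the averages either lose a fixed proportion of their size or are nearly constant relative to their size. Nearby orbits drift apart in the direction $z(b)$, so they can both be nearly constant only if the character does not detect the drift. This confines the lattices without decay to a very small set, which a closing lemma shows to be negligible.

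The use of drift to obtain extra invariance goes back to Margulis \cite{Mar} and Ratner \cite{Rat}. The iteration of a fixed loss is in the spirit of Dolgopyat \cite{Dol}. Our covering argument is related to the entropy argument of \cite{MT} and to the Kakutani--Bowen balls of \cite{KVW}.

\subsection{Structure of the Paper}
In \S\ref{sec:alpha} we bound moments of the Margulis-$\alpha$ function. In \S\ref{sec:inv} we prove Theorem \ref{thm:inv}, and in \S\ref{sec:count} we deduce the counting results. When $n=p=3$, Theorem \ref{thm:inv} depends on Theorem \ref{thm:three}, which is proved in \S\ref{sec:three}.

Implied constants may depend on $Q$, $g_0$, $I_0$, and parameters already fixed. Exponents, including those written $O(1)$, do not depend on $Q$, except through the Diophantine condition in \S\ref{sec:exc}. We abbreviate $M_Q(t)$ to $M(t)$.

\section{Moments of the Margulis-$\alpha$ Function and Lattice Point Counting}\label{sec:alpha}
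By Mahler's geometry of numbers \cite{Mah} (see also \cite[\S2]{HA}), a lattice $\Lambda=g\R^n$ has a basis $\vv_1,\dots,\vv_n$ with $\|\sum c_i\vv_i\|=\max|c_i|\lambda_i$, where $\lambda_1\le\dots\le\lambda_n$ and $\prod\lambda_i=|\det g|$. The wedge products of the $\vv_i$ form a basis of $\bigwedge^k\Lambda$ of the same kind. For $\Lambda\in\mathcal L_n$, let $\alpha_k(\Lambda)=(\lambda_1\cdots\lambda_k)^{-1}$. This is the reciprocal of the least norm of a non-zero vector in $\bigwedge^k\Lambda$. Let $\alpha=\max_k\alpha_k$. Then $\alpha^{-1}\le\lambda_i\le\alpha$, and the following facts can be read off from the basis.
\begin{enumerate}
\item[(G1)] For a fixed ball $B\supseteq\OO^n$, we have $\#(\Lambda\cap B)\asymp\alpha(\Lambda)$. The primitive Pl\"ucker vector of the span of $\Lambda\cap B$ has norm $\asymp\alpha(\Lambda)^{-1}$.
\item[(G2)] A ball $B$ of radius at least $\alpha(\Lambda)$ contains exactly $q^n\vol(B)$ points of $\Lambda$.
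\item[(G3)] If $Y\ge2$ and $\alpha(\Lambda)\le Y$, then $\Lambda=g\R^n$ with $g\in\mathrm G$ and $\|g^{\pm1}\|\le Y$. Hence $\{\alpha\le Y\}$ consists of $(Yq^m)^{O(1)}$ orbits of $K_m$. Moreover, at most $(RY)^{O(1)}$ elements of $\mathrm G$ of norm at most $R$ map a given lattice onto $\Lambda$.
\end{enumerate}
We also use \cite[Lemma 2.4]{KT}: if $P\ne0$ is a polynomial of degree at most $4$ and $B\subseteq\K^d$ is a ball, then
\begin{equation}\label{eq:good}
\vol\{s\in B:|P(s)|\le\eps\textstyle\sup_B|P|\}\ll\eps^{1/(4d)}\vol(B).
\end{equation}

For $w\in\bigwedge^k\K^n$, let $w^+$ be its component in $\e_1\wedge\bigwedge^{k-1}\K^d$. This is the subspace expanded by $a_1$.

\begin{lemma}\label{lem:sub}
Let $0<k<n$. Uniformly in $w\in\bigwedge^k\K^n$ with $\|w\|=1$,
\[
\vol\{s\in\OO^d:\|(u(s)w)^+\|\le\eps\}\ll\eps^{\vartheta},
\]
where $\vartheta=1/2$. We may take $\vartheta=3/4$ if $Q$ is not exceptional, or if $n=4$ and $k\ne2$. For $z(b)u(s)$ with $(s,b)\in\OO^{d+1}$, the same bound always holds with $\vartheta=3/4$.
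\end{lemma}
\begin{proof}
Write $w=\e_1\wedge w_1+w_0+\e_1\wedge\e_n\wedge w_0'+\e_n\wedge w_{-1}$, with coefficients in $\bigwedge\K^d$. Let $\iota_s$ be contraction with $Q'(s,\cdot)$, and let $T_s=s\wedge\iota_s-\frac12Q'(s)$. Then
\begin{equation}\label{eq:top}
(z(b)u(s)w)^+=\e_1\wedge\left(w_1-\iota_sw_0+s\wedge w_0'+T_sw_{-1}+bw_{-1}\right).
\end{equation}
We have $s\wedge\iota_s\xi+\iota_s(s\wedge\xi)=Q'(s)\xi$, and hence $T_s^2=\frac14Q'(s)^2$.

By compactness, it suffices to find for each $w$ a linear combination $P$ of the coordinates of \eqref{eq:top} such that the bound holds uniformly for polynomials near $P$. The exponent $1$ is admissible if $P$ is non-zero and affine, or if $P$ involves the variable $b$. The exponent $1/2$ is admissible if the quadratic part of $P$ is non-zero. The exponent $3/4$ is admissible if that part has rank at least two. To see this, restrict to parallel planes on which it is non-degenerate, and complete the square. Each shell $\|s\|=\varrho$ then contributes $O(\min\{\varrho^2,\eps\})$.

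Suppose that $w_{-1}=0$. Then \eqref{eq:top} is affine. If it vanished identically, then $w_1=0$, and $\iota_sw_0=s\wedge w_0'$ would be killed by both $\iota_s$ and $s\wedge{}$. This element would be zero when $Q'(s)\ne0$, and so for all $s$. That forces $w_0=w_0'=0$, a contradiction.

Suppose that $w_{-1}\ne0$. Then $b$ occurs in \eqref{eq:top}, and $T_sw_{-1}\ne0$ whenever $Q'(s)\ne0$. If no combination of the coordinates of $T_sw_{-1}$ has rank at least two, then all of them are multiples of the square of one linear form. The form $Q'$ must vanish on its kernel, so $Q$ is exceptional. Finally, if $n=4$ and $k\ne2$, then $T_s=\pm\frac12Q'(s)$ has rank two.
\end{proof}

For $S=q^\tau\ge1$ we have $\|a_\tau w\|\ge\max\{S\|w^+\|,\|w\|/S\}$. Summing over the possible values of the norm gives, for $\beta>\vartheta$,
\begin{equation}\label{eq:contract}
\int_{\OO^d}\|a_\tau u(s)w\|^{-\beta}ds\ll S^{\beta-2\vartheta}\|w\|^{-\beta}.
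\end{equation}
The same holds for $z(b)u(s)$. Define
\[
\A_tf(\Lambda)=\int_{\OO^d}f(a_tu(s)\Lambda)\,ds,\qquad
\A'_tf(\Lambda)=\int_{\OO^{d+1}}f(a_tz(b)u(s)\Lambda)\,ds\,db.
\]
Both families are semigroups for $t\ge0$, and $\mu_t(f)=\mu_{t-\tau}(\A_\tau f)$.

\begin{proposition}\label{prop:moment}
For $\frac12<\beta<1$ and $\eps>0$, we have
\[
\A_t\alpha^\beta\ll q^{(\beta-1+\eps)t}\alpha^\beta+1,\qquad
\A'_t\alpha^{5/4}\ll q^{-t/5}\alpha^{5/4}+1.
\]
If $Q$ is not exceptional, the second bound also holds for $\A_t$.
\end{proposition}
\begin{proof}
We follow \cite[\S5]{EMM}. Let $\vartheta<\beta<2\vartheta$ and $S=q^\tau$. The matrices in $\A_\tau$ change norms on $\bigwedge^k\K^n$ by a factor of at most $S$. If the ratio $\lambda_{k+1}/\lambda_k=\alpha_k^2/(\alpha_{k-1}\alpha_{k+1})$ is at least $S^2$, a shortest vector of $\bigwedge^k\Lambda$ therefore remains shortest, and \eqref{eq:contract} applies. Otherwise $\alpha_k\le S(\alpha_{k-1}\alpha_{k+1})^{1/2}$. Thus
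\[
\A_\tau\alpha_k^\beta\le CS^{\beta-2\vartheta}\alpha_k^\beta+S^{2\beta}(\alpha_{k-1}\alpha_{k+1})^{\beta/2}.
\]
Put $\phi_k=\omega^{k(n-k)}\alpha_k^\beta$ and $\phi=\sum_{0<k<n}\phi_k$. Then
\[
\omega^{k(n-k)}(\alpha_{k-1}\alpha_{k+1})^{\beta/2}=\omega(\phi_{k-1}\phi_{k+1})^{1/2}\le\omega(\phi+1).
\]
Choosing first $\tau$ large and then $\omega>0$ small, we get $\A_\tau\phi\le S^{\beta-2\vartheta+\eps}\phi+1$. Since $\phi\asymp\alpha^\beta$, iteration with $\eps$ small gives the bounds for $\A_t$. The proof for $\A_t'$ is identical.
\end{proof}

In particular, for every $Q$ and uniformly in $t$,
\begin{equation}\label{eq:tail}
\mu_t\{\alpha>Y\}\ll Y^{-1/2}.
\end{equation}

\section{Almost Invariance of Expanding Translates}\label{sec:inv}
\subsection{Almost Orthogonal Matrices}
For a quadratic form $r$, put $[r]=\|r-r(\e_1,\e_n)Q_0\|$. This equals $\dist(r,\K Q_0)$. Let $\y(s)=u(-s)\e_n$ and $P_r(s)=r(\y(s))$. Identifying $s$ with $(0,s,0)$, we have
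\begin{equation}\label{eq:Pr}
P_r(s)=\tfrac14r(\e_1)Q'(s)^2+r(\e_1,s)Q'(s)+r(s)-r(\e_1,\e_n)Q'(s)-2r(s,\e_n)+r(\e_n).
\end{equation}
Hence $\sup_{\OO^d}|P_r|\asymp\|P_r\|\asymp[r]$, with constants depending only on $n$ and $q$.

For $g\in K_m$, let $r_g=Q_0(g\e_1,g\e_n)^{-1}Q_0\circ g-Q_0$, so that $\|r_g\|=[Q_0\circ g]$. Define
\[
\Omega_m(\delta)=\{g\in K_m:\|r_g\|\le\delta\}.
\]
If $g,h\in K_m$ and $\|r_g-r_h\|\le\delta$, then $Q_0\circ g$ is within $\delta$ of a multiple of $Q_0\circ h$, so $gh^{-1}\in\Omega_m(\delta)$. In particular, $\Omega_m(\delta)$ is a group. For $g\in\Omega_m(\delta)$ we have $|Q_0(g\e_1)|\le\delta$. Thus, up to an error of at most $\delta$ in the last coordinate,
\[
g\e_1=g_{11}\left(1,\ \sigma(g),\ -\tfrac12Q'(\sigma(g))\right),\qquad\|\sigma(g)\|\le q^{-m}.
\]
Below, a star in a matrix index stands for the $d$ middle coordinates.

\begin{lemma}\label{lem:index}
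Let $\delta\le q^{-m-2i}$ and $g,g'\in\Omega_m(\delta)$. If $\|\sigma(g)-\sigma(g')\|\le q^{-m-i}$, then $g^{-1}g'\in a_iK_ma_{-i}$. Hence $\Omega_m(\delta)\cap a_iK_ma_{-i}$ has index at most $q^{di}$ in $\Omega_m(\delta)$.
\end{lemma}
\begin{proof}
The vector $g'\e_1$ is within $q^{-m-i}$ of a multiple of $g\e_1$. So $h=g^{-1}g'$ satisfies $\|h_{*1}\|\le q^{-m-i}$. From $|Q_0(h\e_1)|\le\delta$ we get $|h_{n1}|\le q^{-m-2i}$. From $|Q_0(h\e_1,h\e_*)|\le\delta$ we then get $\|h_{n*}\|\le q^{-m-i}$. These are the only entries that grow in $a_{-i}ha_i$.
\end{proof}

\subsection{Non-concentration}
Let $\mathcal S(\Lambda)$ be the unimodular lattice of quadratic forms $r$ with $r(\Lambda)\subseteq\R$. We call $\Lambda$ \emph{$L$-resonant} if some non-zero $r\in\mathcal S(\Lambda)$ satisfies $\|r\|\le L$ and $[r]\le L^{-4}$. The next lemma is an instance of the linearization method of \cite{DM}.

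\begin{lemma}\label{lem:avoid}
There is $c>0$ such that the $L$-resonant lattices have $\mu_t$-measure $O(L^{-c})$ whenever $L^3\le M(t)$.
\end{lemma}
\begin{proof}
We may assume that $L$ is large. For primitive $r\in\mathcal S(\Lambda_0)$, put $r^s=r\circ(a_tu(s))^{-1}$ and $\phi_r(s)=\max\{L^{-2}\|r^s\|,L^3[r^s]\}$. This is a maximum of absolute values of polynomials of degree at most $4$.

If $\phi_r\le1$ on $\OO^d$, then $r^s(\e_n)=x^{2t}P_r(s)$ gives $q^{2t}[r]\ll1$. Thus $r^s=r(\e_1,\e_n)Q_0+O(1)$, and $\|r\|\ll L^2$. This contradicts $M(t)\ge L^3$. So $\sup_{\OO^d}\phi_r>1$ for every $r$.

Let $E$ be the set of $s\in\OO^d$ for which $a_tu(s)\Lambda_0$ is $L$-resonant and has $\alpha\le L^{1/5}$. By \eqref{eq:tail}, it suffices to bound $\vol(E)$. For $s\in E$ there is an $r$ with $\phi_r(s)\le1/L$. If also $\phi_{r'}(s)\le1$, then $\|r^s\wedge r'^s\|\le1/L$. By (G3), a non-zero wedge of this kind has norm at least $L^{-4/5}$. So $r'\in\mathbb F_q^\times r$.

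Now consider the balls in $\OO^d$ on which some $\phi_r$ is at most $1$. The maximal ones are disjoint and cover $E$. If $B$ is maximal and belongs to $r$, then $\phi_r\le1/L$ on $E\cap B$, while $\phi_r$ exceeds $1$ on the next larger ball. By \eqref{eq:good}, $\vol(E\cap B)\ll L^{-1/(4d)}\vol(B)$. Summing over $B$ finishes the proof.
\end{proof}

\begin{definition}[Non-concentration]
Property $D(\gamma)$ holds if there is $c>0$ such that, whenever $1<\delta^{-1}\le M(t)^c$, every union of at most $\delta^{-\gamma}$ orbits of $\Omega_1(\delta)$ has $\mu_t$-measure $O(\delta^c)$.
\end{definition}

We obtain a first exponent from a closing lemma, of the type used in \cite{EMV,LMWY}.

\begin{proposition}\label{prop:closing}
Property $D(\gamma)$ holds for some $\gamma>0$.
\end{proposition}
\begin{proof}
It suffices to bound $\mu_t(\Omega_1(\delta)\Lambda)$ by a positive power of $\delta$, uniformly in $\Lambda$, for small $\delta\ge1/M(t)$. Let $S=q^\tau$ be maximal with $S^{20n^3}\le\delta^{-1}$, let $L=S^{4n^2}$, and let $\eps=\eps(n)>0$ be small. We claim that $\Lambda'$ is $L$-resonant if $\alpha(\Lambda')\le S^\eps$ and the set
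\[
E=\{s\in\OO^d:a_\tau u(s)\Lambda'\in\Omega_1(\delta)\Lambda\}
\]
has volume at least $S^{-\eps}$. The required bound then follows by integrating over $\Lambda'$ against $\mu_{t-\tau}$, using \eqref{eq:M}, \eqref{eq:tail}, and Lemma \ref{lem:avoid}.

For $s\in E$, choose $h_s\in\Omega_1(\delta)$ such that $g_s=h_sa_\tau u(s)$ maps $\Lambda'$ onto $\Lambda$. We have $Q_0\circ h_s=c_sQ_0+O(\delta)$ with $|c_s-1|<1$. Taking determinants gives $c_s^n=1+O(\delta)$. So $|c_s-1|\ll\delta^{1/n}$, even if $p$ divides $n$. Hence $\|Q_0\circ g_s-Q_0\|\ll S^2\delta^{1/n}$.

By Minkowski's theorem there is a non-zero $r'\in\mathcal S(\Lambda)$ with $\|r'\|\le S^{3n^2}$ and $[r']\le S^{-3}$. The forms $r'\circ g_s$ lie in $\mathcal S(\Lambda')$ and are all within $O(1/S)$ of $r'(\e_1,\e_n)Q_0$. By (G3) they are all equal, say to $r$. In particular $0<\|r\|\le L$. Put $\eta=S^{3n^2}\delta$. Since $g_s\y(s)=x^{-\tau}h_s\e_n$ and $g_s\e_1=x^\tau h_s\e_1$, we have
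\begin{equation}\label{eq:two}
|P_r(s)|\le S^{-2}([r']+\eta),\qquad|r'(h_s\e_1)|\le S^{-2}[r]\qquad(s\in E).
\end{equation}

Let $E'$ be the $(qS)^{-1}$-neighborhood of $\{\sigma(h_s):s\in E\}$. If $\sigma(h_s)$ and $\sigma(h_{s'})$ are within $(qS)^{-1}$, then $g_{s'}^{-1}g_s\in\SL_n(\OO)$ by Lemma \ref{lem:index}. This element stabilizes $\Lambda'$, so it has only $S^{O(\eps)}$ possible values. Moreover, $g_s$ determines $s$ modulo $x^{-\tau}\OO^d$. Therefore $\vol(E')\gg S^{-O(\eps)}$.

The polynomial $r'(1,\sigma,-\frac12Q'(\sigma))$ in $\sigma$ has norm $\asymp[r']$. By \eqref{eq:two}, it is at most $S^{-2}[r]+S^{-1}[r']+\eta$ on $E'$. Applying \eqref{eq:good} to it on $E'$, and to $P_r$ on $E$, we obtain
\[
[r]+[r']\ll S^{O(\eps)}\left(S^{-1}([r]+[r'])+\eta\right).
\]
For small $\eps$ and large $S$, this gives $[r]\le S\eta\le L^{-4}$, as claimed.
\end{proof}

In one case we need a much larger exponent. We postpone the proof to \S\ref{sec:three}.

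\begin{theorem}\label{thm:three}
If $n=p=3$, then $D(\gamma)$ holds for every $\gamma<2$.
\end{theorem}

\subsection{Drift and Covering}\label{sec:drift}
For integers $j$ and $k$, define the averages
\[
E_jf(\Lambda)=\int_{\OO^d}f(u(x^js)\Lambda)\,ds,\qquad V_kf(\Lambda)=\int_\OO f(z(x^kb)\Lambda)\,db.
\]
Fix integers $i,\ell\ge1$ and $k$ with $|k|\le\ell$, and put $m=3\ell+8i$. Define the groups
\[
B_j=K_m\cap a_j\Omega_m(q^{k-2j})a_{-j},\qquad B_j^-=B_{j-i}\cap a_jK_ma_{-j}.
\]
The \emph{drift} of $g\in B_j^-$ is the polynomial
\[
b_g(s)=\tfrac12P_{r_g}(x^js)=\tfrac12x^{2j}P_{r_g\circ a_j}(s).
\]
Note that $r_g\circ a_j=r_{a_{-j}ga_j}$.

\begin{lemma}\label{lem:drift}
Let $j\ge2m$ and $g,g'\in B_j^-$.
\begin{enumerate}
\item The index of $B_j^-$ in $B_{j-i}$ is at most $q^{di}$.
\item The homogeneous part of $b_g$ of degree $a$ has norm at most $q^{k+ai}$.
\item There is $c_0=c_0(n,q)>0$ such that $\|b_g-b_{g'}\|\le c_0q^k$ implies $g\in B_jg'$.
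\item If $f$ is invariant under $K_\ell$ and $z(x^k\OO)$, then for all $\Lambda$ and all $s\in\OO^d$,
\[
E_{j-4i}f(u(x^js)g\Lambda)=E_{j-4i}f\left(z(b_g(s))u(x^js)\Lambda\right).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Lemma \ref{lem:index}, conjugated by $a_{j-i}$. Part (2) holds because $g\in B_{j-i}$ implies that $b_g(x^{-i}s)$ has norm at most $q^k$. For (3), formula \eqref{eq:Pr} gives $\|(r_g-r_{g'})\circ a_j\|\le q^{k-2j}$ if $c_0$ is small.

For (4), let $l=\max\{0,k+4i\}$ and $\delta=q^{l-2j}$. Then $\bar g=a_{-j}ga_j$ belongs to $\Omega_m(\delta)$. Let $s^*$ be the unique vector for which $h=u(s^*)\bar gu(-s)$ has $h_{*n}=0$. Explicitly, $s^*=-\vv'/v_n$, where $\vv=\bar g\y(s)$. On $\OO^d$, the map $s\mapsto s^*-s$ has size and Lipschitz constant at most $q^{-m}$. So $s\mapsto s^*$ is a measure-preserving bijection of every ball of radius $q^{-4i}$.

We have $h\in\Omega_m(\delta)$ and $2h_{1n}h_{nn}=Q_0(\bar g\y(s))$. Hence $|h_{1n}|\le\delta$ and $|x^{2j}h_{1n}-b_g(s)|\le q^{l-m}$. From $|Q_0(h\e_*,h\e_n)|\le\delta$ we get $\|h_{1*}\|\le\delta$. It follows that $\|a_jha_{-j}-z(b_g(s))\|\le q^{l-m}$. Since $m-2l\ge\ell$,
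\[
u(x^js^*)g=a_jha_{-j}\,u(x^js)\in K_\ell\,z(b_g(s))\,u(x^js).
\]
By (2), $b_g$ is constant modulo $x^k\OO$ on balls of radius $q^{-4i}$. Averaging $f$ over such a ball proves (4).
\end{proof}

We call $Z\subseteq\mathcal L_n$ \emph{$\gamma_1$-thin at level $j$} if, for each $\Lambda\in Z$, the set $Z\cap B_j^-\Lambda$ meets at most $q^{\gamma_1i}$ orbits of $B_j$.

\begin{proposition}\label{prop:cover}
Assume $D(\gamma)$, and fix $0<\gamma_1<2\gamma$ and $i\ge1$. There is $\eps>0$ for which the following holds, uniformly in $\ell$ and $k$. Let $N$ be a multiple of $i$ with $\ell\le\eps N$ and $q^N\le M(t)^\eps$. For each multiple $j$ of $i$ in $[2m,N]$, let $Z_j$ be a Borel set that is $\gamma_1$-thin at level $j$. Then the set $Z$ of lattices lying outside at most $\eps N$ of the $Z_j$ satisfies $\mu_t(Z)\ll q^{-\eps N}$.
\end{proposition}
\begin{proof}
Let $\eta>0$ be small, let $\eps$ be small in terms of $\eta$ and $i$, and put $Y=q^{\eta N}$. We may assume that $N$ is large. By \eqref{eq:M}, $N\le t$.

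For the first level $j$, the group $B_j$ contains $K_{O(m)}$. By (G3), $q^{O(\eta N)}$ of its orbits cover $\{\alpha\le Y\}$. Fix the set of levels at which a lattice lies outside $Z_j$. There are at most $q^{\eta N}$ choices for this set. Now refine the cover from $B_{j-i}$ to $B_j$. By Lemma \ref{lem:drift}(1)--(3), the number of orbits grows by a factor $q^{O(i)}$ at the chosen levels. By thinness, it grows by a factor of at most $q^{(d+\gamma_1)i}$ at the others. So $Z\cap\{\alpha\le Y\}$ is covered by $q^{(d+\gamma_1+O(\eta))N}$ orbits of $B_N$.

Put $\delta=q^{k-2N}$. Call an orbit of $\Omega_1(\delta)$ \emph{heavy} if its $\mu_{t-N}$-measure exceeds $\delta^\gamma$, or if $\alpha>Y$ on it. By $D(\gamma)$, \eqref{eq:M}, and \eqref{eq:tail}, the heavy orbits have total measure $O(\delta^c+Y^{-1/2})$.

Let $D=a_{-N}B_Na_N\subseteq\Omega_1(\delta)$ and $\Lambda'=a_{-N}\Lambda$. Then $\mu_t(B_N\Lambda)=\mu_{t-N}(D\Lambda')$. Suppose that $\Omega_1(\delta)\Lambda'$ is not heavy. As $s$ runs over representatives of $x^{-1}\OO^d/x^{-N}\OO^d$, the cosets $u(s)D$ are distinct. The sets $u(s)D\Lambda'$ have equal measure and lie in $\Omega_1(\delta)\Lambda'$. By (G3), they overlap with multiplicity $Y^{O(1)}$. Thus $\mu_t(B_N\Lambda)\ll Y^{O(1)}q^{-dN}\delta^\gamma$. Altogether,
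\[
\mu_t(Z)\ll\delta^c+Y^{-1/2}+q^{(\gamma_1-2\gamma+O(\eta))N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}
We first determine which drifts a character fails to detect.

\begin{lemma}\label{lem:char}
Let $P=P_r$ satisfy $|P(0)|\le1$ and $\psi(P(s))=1$ for all $s\in\OO^d$. If $(n,p)\ne(3,3)$, then $\|P\|\ll1$. If $n=p=3$ and $P=\sum c_as^a$, then
\[
|c_2|,|c_4|\ll1,\qquad|c_1|\ll1+|c_3|^{1/3}.
\]
The constants depend only on $n$ and $q$.
\end{lemma}
\begin{proof}
Suppose that $(n,p)\ne(3,3)$. The $a$-fold difference of a form of degree $a$ is multilinear. A monomial whose exponents are all less than $p$ contributes to it a coefficient of unchanged absolute value. Each homogeneous part of \eqref{eq:Pr} contains such a monomial, with coefficient comparable to the norm of that part. This needs comment only if $p=3$, in which case $d\ge2$. We then use $s_1^2s_2^2$ in degree four, and the monomials $s_as_{a'}^2$ with $a\ne a'$ in degree three.

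If $\psi$ is trivial on the values of a multilinear form on a fixed ball about the origin, then that form has bounded coefficients. So the quartic part of $P$ is bounded. It takes values in $\OO$ on a fixed smaller ball, where we discard it and repeat the argument in lower degrees.

Now let $n=p=3$. If $\psi(\beta_1s+\beta_3s^3)=1$ on a fixed ball about the origin, then $|\beta_1|\ll1+|\beta_3|^{1/3}$, as one sees by restricting to $|\beta_3s^3|\le1$. Apply this, for each $y\in\OO$, to
\[
P(s+y)-P(s)-P(y)+P(0)=(2c_2y+c_4y^3)s+c_4ys^3.
\]
We get $\max\{|c_2|,|c_4|\}\ll1+|c_4|^{1/3}$, so $c_2$ and $c_4$ are bounded. Then apply it to $c_1s+c_3s^3$ on a smaller ball.
\end{proof}

\begin{definition}[Flatness]
A lattice $\Lambda$ is \emph{$\eta$-flat for $f$ at level $j$} if
\[
|E_{j-4i}f(u(x^js)\Lambda)-E_jf(\Lambda)|<\eta|E_jf(\Lambda)|\qquad\text{for all }s\in\OO^d.
\]
\end{definition}

This condition is invariant under $u(x^j\OO^d)$. The left-hand side is constant on each of the $q^{4id}$ balls of radius $q^{-4i}$ in $\OO^d$.

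\begin{proof}[Proof of Theorem \ref{thm:inv}]
If $(n,p)\ne(3,3)$, take $\gamma$ from Proposition \ref{prop:closing} and let $\gamma_1=\gamma$. Otherwise take $\gamma=1.9$ and $\gamma_1=3.5$, using Theorem \ref{thm:three}. Let $i$ be large in terms of $n$ and $q$.

Rename the given level $\ell_0$, and expand the given function in characters of the finite group $z(x^{\ell_0+4i}\OO)/z(x^{-\ell_0}\OO)$. There are $q^{2\ell_0+4i}$ components. Each is bounded by $1$ and is $K_\ell$-invariant, where $\ell=3\ell_0+8i$. Those invariant under $z(x^{\ell_0}\OO)$ do not contribute to the difference in the theorem. Any other component $f$ satisfies
\[
f\circ z(b)=\psi(\lambda b)f\quad\text{for }|b|\le q^{k+4i},\qquad\text{where }|\lambda|=q^{-k}\text{ and }|k|\le\ell_0.
\]
It suffices to prove that $|\mu_t(f)|\ll q^{O(\ell)}M(t)^{-\kappa}$ for such $f$. Let $Z_j$ be the set of lattices that are $(1/p)$-flat for $f$ at level $j$.

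\smallskip
\noindent\textbf{Step 1: The sets $Z_j$ are thin.}
Let $j\ge2m$ and $g\in B_j^-$, and suppose that $\Lambda,g\Lambda\in Z_j$. By Lemma \ref{lem:drift}(4),
\[
\psi(\lambda b_g(s))=\frac{E_jf(g\Lambda)}{E_jf(\Lambda)}\cdot\frac{1+\eta_1(s)}{1+\eta_2(s)},\qquad|\eta_1(s)|,|\eta_2(s)|<1/p.
\]
So the arguments of any two of these $p$-th roots of unity differ by less than $2\pi/p$. Hence $\psi(\lambda b_g(s))=\psi(\lambda b_g(0))=1$ on $\OO^d$.

Apply Lemma \ref{lem:char} to the polynomials $\lambda b_g$ and their differences. Modulo polynomials of norm at most $c_0$, they fall into $O(1)$ classes if $(n,p)\ne(3,3)$. If $n=p=3$, they fall into $O(q^{3i})$ classes, because $|c_3|\le q^{3i}$ by Lemma \ref{lem:drift}(2). These constants do not depend on $i$. By Lemma \ref{lem:drift}(3), $Z_j$ is $\gamma_1$-thin at level $j$ once $i$ is large.

\smallskip
\noindent\textbf{Step 2: Loss outside $Z_j$.}
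Put
\[
\Phi_j=\sum_{a=0}^{4i-1}E_j|E_{j-a}f|^2,\qquad\Delta_j=E_j|E_{j-4i}f|^2-|E_jf|^2.
\]
Then $E_j\Phi_{j-1}=\Phi_j+\Delta_j$. Jensen's inequality gives $\Phi_j\le4i(|E_jf|^2+\Delta_j)$. The function $\Delta_j\ge0$ is a variance, and outside $Z_j$ it is at least $q^{-4id}p^{-2}|E_jf|^2$. So there is $\rho<1$, depending only on $n$ and $q$, such that $\Phi_j\le\rho^{\chi_j}E_j\Phi_{j-1}$, where $\chi_j=1-\one_{Z_j}$. Since $\chi_j$ is $u(x^j\OO^d)$-invariant, we may iterate to get
\[
|E_Nf|^2\le\Phi_N\le4i\,E_N\left(\rho^{\chi_1+\dots+\chi_N}\right).
\]

\smallskip
\noindent\textbf{Step 3: Conclusion.}
Take $\eps$ from Proposition \ref{prop:cover}, and let $N$ be the largest multiple of $i$ with $q^N\le M(t)^\eps$. If $\ell>\eps N$, the required bound is trivial. Otherwise, the invariance of $\mu_t$ and that proposition give
\[
|\mu_t(f)|^2\le\mu_t(|E_Nf|^2)\ll\rho^{\eps N}+q^{-\eps N}\ll M(t)^{-2\kappa}.\qedhere
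\]
\end{proof}

\section{Effective Oppenheim Conjecture}\label{sec:count}
\subsection{Reduction to Siegel Transforms}\label{sec:reduction}
For a ball $J\subseteq\K^\times$, let $\Sigma_J=\{\vv:v_n\in J,\ \|\vv'\|\le|v_n|\}$ and $f_J(\vv)=\one_{\Sigma_J}(\vv)\one_I(Q_0(\vv))$. Directly from the definitions,
\[
q^{dt}\int_{\OO^d}f_J(a_tu(s)\vv)\,ds=\one_{\Sigma_J}(x^{-t}\vv)\one_I(Q_0(\vv)).
\]
If $\varrho$ is the absolute value of the elements of $J$, then $\int f_J=\varrho^{n-3}\vol(J)\vol(I)$.

Let $\Sigma=g_0\{\|\vv\|=1\}$. The part of the cone $\{Q_0=0\}$ where $v_n\ne0$ has coordinates $(v_n,\vv'/v_n)$, and its translates under $\mathrm{SO}(Q_0)$ cover the punctured cone. The matrices $u(s)$ and $a_j$ move any ball in the second coordinate to $\OO^d$. Thus, on the cone, the compact open set $\Sigma$ is a finite disjoint union of sets $h_\nu^{-1}\Sigma_{J_\nu}$ with $h_\nu\in\mathrm{SO}(Q_0)$. By compactness, the same holds wherever $|Q_0|$ is small enough. So for large $t$, uniformly in $I\subseteq I_0$,
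\begin{equation}\label{eq:shell}
\one\{\|\vv\|=q^t,\ Q(\vv)\in I\}=q^{dt}\sum_\nu\int_{\OO^d}f_{J_\nu}(a_tu(s)h_\nu g_0\vv)\,ds.
\end{equation}
Integrating over $\vv$ and summing over shells gives the formula defining $C_Q$.

We now sum \eqref{eq:shell} over $\vv\in\R^n$. Since $h_\nu g_0$ is another admissible choice of $g_0$, it remains to compare $\mu_t(\widetilde f)$ with $q^n\int f$. Here $f=f_J$, and $\widetilde f(\Lambda)=\sum_{\vv\in\Lambda}f(\vv)$ is its Siegel transform. By (G1), $\widetilde f\ll\alpha$.

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proposition}\label{prop:trunc}
Let $c=c(n,q)>0$ be small, and let $Y=M(t)^c$. Then
\[
\mu_t\left(\widetilde f\,\one_{\alpha\le Y}\right)=q^n\int f+O(Y^{-1/4}).
\]
\end{proposition}
\begin{proof}
We may assume that $Y$ is large. Choose $S=q^\tau\asymp Y^{40}$. We may also assume that $\vol(I)\ge1/S$, since smaller balls are then handled by monotonicity. The function $F=\widetilde f\,\one_{\alpha\le Y}$ is $O(Y)$ and is $K_{2\tau}$-invariant. By Theorem \ref{thm:inv}, for small $c$,
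\[
\mu_t(F)=\mu_t(V_{2\tau}F)+O(Y^{-1})=\mu_{t-\tau}(\A'_\tau F)+O(Y^{-1}).
\]
By \eqref{eq:tail}, the lattices with $\alpha>S^{1/10}$ contribute $O(Y^{-1})$ to the last integral.

Let $\alpha(\Lambda)\le S^{1/10}$. By Proposition \ref{prop:moment}, $\A_\tau'\alpha^{5/4}(\Lambda)\ll1$. Hence $\A'_\tau F(\Lambda)=\A'_\tau\widetilde f(\Lambda)+O(Y^{-1/4})$. Since $Q_0(z(b)\vv)=Q_0(\vv)+2bv_n^2$, for large $S$ we have
\[
\int_{\OO^{d+1}}f(a_\tau z(b)u(s)\vv)\,ds\,db=S^{-n}\varrho^{-2}\vol(I)\,\one_\Xi(x^{-\tau}\vv),
\]
where $\Xi=\{\vv:v_n\in J,\ \|\vv\|=\varrho\}$. The set $x^\tau\Xi$ is a disjoint union of balls of radius $\asymp S$, and its volume is $S^n\varrho^{n-1}\vol(J)$. By (G2), $\A'_\tau\widetilde f(\Lambda)=q^n\int f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The remaining term $\mu_t(\widetilde f\,\one_{\alpha>Y})$ is non-negative. If $Q$ is not exceptional, it is $O(Y^{-1/4})$ by Proposition \ref{prop:moment}. So the asserted estimates hold on each shell, with error $O(q^{dt}M(t)^{-\kappa})$ for some $\kappa<1/2$. By \eqref{eq:M}, the sum of these errors over the shells up to $t$ has the same order.
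\end{proof}

\subsection{Exceptional Forms}\label{sec:exc}
Let $Q$ be exceptional. Let $S=q^\tau$, let $L$ be large, and let $\alpha(\Lambda)\le L$. For a proper non-zero $\Lambda$-rational subspace $W$ with primitive Pl\"ucker vector $w$, put
\[
X_W=\{s\in\OO^d:\|a_\tau u(s)w\|\le L/S\}.
\]
Call $W$ \emph{critical} if $\vol(X_W)\ge S^{-5/4}$. As in \cite{EMM05,Kim,KO}, too many nearly null subspaces force a rational approximation.

\begin{lemma}\label{lem:crit}
There is $A=A(n)$ such that the following hold if $L^{5A}\le S$.
\begin{enumerate}
\item The sets $X_W$ with $W$ not critical have total volume at most $S^{-9/8}$.
\item If $W$ is critical, then $w$ is within $O(L/S)$ of a Pl\"ucker vector of a null subspace of $Q_0$.
\item If more than eight subspaces are critical, then some non-zero $r\in\mathcal S(\Lambda)$ has $\|r\|\le L^A$ and $[r]\le L^A/S$.
\end{enumerate}
\end{lemma}
\begin{proof}
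If $X_W\ne\emptyset$, then $1/L\le\|w\|\le L$. There are $L^{O(1)}$ such $w$, which gives (1).

For $s\in X_W$, we have $w=u(-s)(\e_n\wedge w_{-1})+O(L/S)$. If $n=3$, the first term represents the line through $\y(s)$ or its orthogonal complement. This proves (2) in that case.

If $n=4$, Lemma \ref{lem:sub} shows that a critical $W$ is a plane. Choose a basis $\mathbf f_1,\mathbf f_2$ of $\K^2$ in which $Q'(s)=2s_1s_2$, and write $w_{-1}=c_1\mathbf f_1+c_2\mathbf f_2$. By \eqref{eq:top}, the two coordinates of $(u(s)w)^+$ are polynomials in $s_1$ alone and in $s_2$ alone, with quadratic terms $c_2s_1^2$ and $c_1s_2^2$. So $\vol(X_W)\ll LS^{-2}|c_1c_2|^{-1/2}$, and $|c_1c_2|\ll L^2S^{-3/2}$. The larger of $|c_1|$ and $|c_2|$ is $\gg1/L$. Hence the smaller, say $|c_1|$, is at most $1/S$. Then $w=c_2u(-s)(\e_n\wedge\mathbf f_2)+O(L/S)$. The plane represented here is totally isotropic, which proves (2). It depends only on $s_1$, and it contains $\y(s_1,s_2')$ for all $s_2'$.

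In each dimension there are two families of null subspaces, with a scalar parameter $s$, $s_1$, or $s_2$. Among nine critical subspaces, five are close to the same family. Distinct rational subspaces with $\|w\|\le L$ are $L^{-O(1)}$-separated, and therefore so are their parameters.

For five lines in $\K^3$, or three planes in $\K^4$, vanishing on them imposes fewer linear conditions than the dimension of the space of quadratic forms. By (G3) and Cramer's rule, some non-zero $r\in\mathcal S(\Lambda)$ of norm $L^{O(1)}$ vanishes on them. For lines, the quartic $P_r$ is at most $L^{O(1)}/S$ at five separated points. For planes, $P_r$ has degree at most two in $s_1$, and is at most $L^{O(1)}/S$ for three separated values of $s_1$ and all $s_2\in\OO$. In both cases Lagrange interpolation gives $[r]\le L^{O(1)}/S$.

For five planes in $\K^3$, apply the case of lines to their orthogonal complements and the $Q_0$-dual lattice. If $\Gamma$ is the Gram matrix of $Q_0$ in a basis of $\Lambda$ as in (G3), we get a non-zero symmetric matrix over $\R$, of norm $L^{O(1)}$, within $L^{O(1)}/S$ of a multiple of $\Gamma^{-1}$. This matrix is invertible, and its adjugate is the Gram matrix of the required $r$.
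\end{proof}

\begin{lemma}\label{lem:mid}
Let $Q$ be Diophantine and let $0<\theta_0<1$. There is $c>0$ such that $\mu_t\{\alpha\ge Y\}\ll Y^{-1-c}$ for $1\le Y\le q^{(1-\theta_0)t}$.
\end{lemma}
\begin{proof}
Let $0<\theta<\theta_0/2$ be small. It suffices to treat $Y=S/L$, where $S=q^\tau$ is large and $L=S^\theta$. Then $t-\tau\ge\theta_0\tau/2$. So for small $\theta$ we have $M(t-\tau)\ge L^{3A}$ and $L^{5A}\le S$. Call $\Lambda$ \emph{bad} if $\alpha(\Lambda)>L$ or $\Lambda$ is $L^A$-resonant. By \eqref{eq:tail} and Lemma \ref{lem:avoid}, the bad lattices have $\mu_{t-\tau}$-measure $O(L^{-c_1})$ for some $c_1>0$.

If $\Lambda$ is not bad, it has at most eight critical subspaces. By Lemmas \ref{lem:sub} and \ref{lem:crit},
\[
\A_\tau\one_{\alpha\ge Y}(\Lambda)\ll S^{-9/8}+\alpha(\Lambda)^{1/2}L^{-1/2}Y^{-1}.
\]
Its integral is $O(Y^{-1-c})$ by Proposition \ref{prop:moment}. By the same proposition, the bad lattices contribute
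\[
\ll Y^{-\beta}\left(S^{\beta-1+\eps}+L^{-c_1}\right)=Y^{-1}\left(L^{\beta-1}S^\eps+Y^{1-\beta}L^{-c_1}\right).
\]
Take $1-\beta=c_1\theta/2$ and $\eps=\theta(1-\beta)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Apply Lemma \ref{lem:crit} to $\Lambda_0$, with $S=q^t$ large and $L=S^{\theta_0}$. If $\theta_0$ is small, the Diophantine condition shows that there are at most eight critical subspaces. Let $F^*(s)$ be the sum of $f(a_tu(s)\vv)$ over those $\vv\in\Lambda_0$ that lie in no rational null subspace. We estimate $\int_{\OO^d}F^*$ according to the size of $\alpha_s=\alpha(a_tu(s)\Lambda_0)$, which is always $O(S)$. Let $Y$ be as in Proposition \ref{prop:trunc}, with $c$ so small that $Y\le S^{1/(8d)}$.

First let $\alpha_s\le Y$. If a fixed proper subspace $W$ contains a vector with $f(a_tu(s)\vv)\ne0$, then $\y(s)$ is within $O(1/S)$ of $W$. By \eqref{eq:good}, this happens on a set of volume $O(S^{-1/(4d)})$. So the omitted vectors contribute $O(S^{-1/(8d)})$. By Proposition \ref{prop:trunc}, this range gives $q^n\int f+O(S^{-\kappa})$.

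Next let $Y<\alpha_s\le CS/L$, where $C$ is a large constant. By Lemma \ref{lem:mid}, applied with $\theta_0/2$, this range gives $O(S^{-\kappa})$.

Finally let $\alpha_s>CS/L$. By (G1), all vectors with $f(a_tu(s)\vv)\ne0$ lie in one proper rational subspace $W$ with $\|a_tu(s)w\|\asymp1/\alpha_s$. Hence $s\in X_W$. The non-critical $W$ contribute $O(S^{-1/8})$ in total, and the null $W$ contribute nothing. By \eqref{eq:contract} with $\beta=1$, each remaining $W$ contributes
\[
\ll\int_{\OO^d}\|a_tu(s)w\|^{-1}ds\ll\|w\|^{-1}.
\]
Lemma \ref{lem:crit}(2) shows that $\|w\|\gg H_Q(t)$.

Thus $\int F^*=q^n\int f+O(q^{-\kappa t}+H_Q(t)^{-1})$. We conclude by \eqref{eq:shell} and summation over shells, using $H_Q(t)\le q^{j/2}H_Q(t-j)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
\begin{proof}
(1) Suppose that $Q$ is not Diophantine. For every $A$ there are forms $P$ over $\R$, of arbitrarily large norm, with $\|P-\beta Q\|\le\|P\|^{-A}$ and $|\beta|\asymp\|P\|$. Let $t$ be maximal with $q^{2t+2}\le\|P\|^A$. For $\vv\in\R^n$ with $\|\vv\|\le q^t$, we have $\beta Q(\vv)\in\R+x^{-2}\OO$. Hence $N_Q(I,t)=0$ for $I=\beta^{-1}(x^{-1}+x^{-2}\OO)$, although $\vol(I)\gg q^{-2t/A}$. This is a contradiction when $A>2/\kappa$.

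(2) We argue as in \cite[\S3.7]{EMM}. The exceptional forms make up the open set of forms $cP\circ g$ with $c\ne0$ and $g\in\mathrm{GL}_n(\K)$, where $P=v_1v_3-v_2^2$ or $P=v_1v_4-v_2v_3$. There are $\gg q^{2j}$ points $(a:b)\in\mathbb P^1(\mathcal K)$ of height $q^j$. The vectors $y(a^2,ab,b^2)$, respectively $(ay,ay',by,by')$, therefore give $\gg tq^{dt}$ integral zeros of $P$ of norm at most $q^t$. The same holds for the dense set of forms with $g\in\mathrm{GL}_n(\mathcal K)$.

Since $N_Q(\OO,t)$ is locally constant in $Q$, for each $j$ the forms with $N_Q(\OO,t)\ge jq^{dt}$ for some $t\ge j$ make up a dense open subset. The forms that are rational or have a rational null subspace lie in countably many proper subvarieties. Baire's theorem finishes the proof.
\end{proof}

\section{Ternary Forms in Characteristic Three}\label{sec:three}
In this section we prove Theorem \ref{thm:three}, so $n=p=3$. A character may now fail to detect a drift $c_1s+c_3s^3$. However, the values of such drifts still spread the measure in the direction $z(b)$, and this improves the exponent of non-concentration. The argument does not use Theorem \ref{thm:inv}.

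\begin{proof}[Proof of Theorem \ref{thm:three}]
By Proposition \ref{prop:closing} and iteration, it suffices to show that $D(\gamma)$ implies $D(\gamma')$ whenever $0<\gamma'<\min\{2,4\gamma/3\}$. Choose
\[
\gamma'/2<\beta'<\beta<1,\qquad3\beta<\gamma_1<2\gamma,\qquad\theta=\tfrac12(1-q^{\beta'-\beta}).
\]
We will then choose, in this order, a large $i$, a small $\eta$, a large $A$, and a small $c$.

Let $S=q^\tau$ be large, and suppose that $M(t)$ exceeds a sufficiently large fixed power of $S$. Let $W$ be a union of $O(S^{2\gamma'})$ orbits of $\Omega=\Omega_1(q^{-1}S^{-2})$. We must bound $\mu_t(W)$ by a negative power of $S$. Let $F$ be the indicator function of $\{\Lambda\in W:\alpha(a_{-\tau}\Lambda)\le S^c\}$. By \eqref{eq:tail}, it suffices to derive a contradiction from $\mu_t(F)\ge S^{-c}$.

\smallskip
\noindent\textbf{Step 1: Choice of a scale.}
Let $\Omega'=\Omega\cap a_\tau K_1a_{-\tau}$. This group contains $K_{2\tau+1}$. By Lemma \ref{lem:index}, the support of $F$ is a union of $O(S^{1+2\gamma'})$ orbits $\Omega'\Lambda_1$. Put $\pi_k=\mu_t(V_kF)$, so that $\pi_{-2\tau-1}\ge S^{-c}$. We claim that
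\begin{equation}\label{eq:pik}
\pi_k\ll S^{2\gamma'-4+O(c)}\qquad(2\tau\le k\le2\tau+4i).
\end{equation}

Fix $\Lambda$ and one of these orbits. Suppose that $z(b)u(s)\Lambda\in\Omega'\Lambda_1$, where $|s|\le S$ and $|b|\le q^k$. Then $z(b)u(s)\in\Omega'g$ for some $g$ with $g\Lambda=\Lambda_1$. The matrix $a_{-\tau}ga_\tau$ has norm at most $q^{4i}$ and maps $a_{-\tau}\Lambda$ onto $a_{-\tau}\Lambda_1$. By (G3), there are $\ll S^{O(c)}$ possible $g$. Each determines $s$ to within $1$ and $b$ to within $S^{-2}$. So these pairs $(s,b)$ make up a proportion $\ll S^{-5+O(c)}$ of the range. Summing over the orbits bounds $E_\tau V_kF$ pointwise, and \eqref{eq:pik} follows.

Choose $k\in[-2\tau-1,2\tau+4i]$ to maximize $q^{(1-\beta')k}\pi_k$. Since $\gamma'<2\beta'$, the bound \eqref{eq:pik} shows that $k<2\tau$ if $c$ is small. By maximality,
\[
\pi_k\ge S^{-4},\qquad\pi_{k+a}\le q^{-(1-\beta')a}\pi_k\quad(0\le a\le4i).
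\]
Let $f=V_kF+S^{-5}$, and let $f_b=f\circ z(b)$ for $b\in x^{k+4i}\OO/x^k\OO$. These functions are invariant under $z(x^k\OO)$ and under $K_\ell$, where $\ell=6\tau+8i+1$. We use the notation of \S\ref{sec:drift} with these $i$, $\ell$, and $k$. Define
\[
\varphi=f-\theta\sum_{a=0}^{4i}q^{(1-\beta)a}V_{k+a}f
=f_0-\theta\sum_{a=0}^{4i}q^{-\beta a}\sum_{b\in x^{k+a}\OO/x^k\OO}f_b.
\]
Then $\varphi\le2$ and $\mu_t(\varphi)\ge\frac12\pi_k-O(S^{-5})\ge S^{-5}$. Let $Z_j$ be the set of $\Lambda$ that satisfy $E_j\varphi(\Lambda)>0$ and are $\eta$-flat at level $j$ for every $f_b$.

\smallskip
\noindent\textbf{Step 2: The sets $Z_j$ are thin.}
Let $j\ge2m$ and $\Lambda\in Z_j$, and put $\xi(b)=E_jf_b(\Lambda)>0$. Consider those $g\in B_j^-$ with $g\Lambda\in Z_j$. Lemma \ref{lem:drift}(4) and flatness give $\xi(b+b_g(s))=(1+O(\eta))E_jf_b(g\Lambda)$. Comparing with $s=0$, we get
\[
\xi(b+b_g(s))=(1+O(\eta))\xi(b)\qquad\text{for all }b\text{ and all }s\in\OO.
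\]
Let $\mathcal G\subseteq x^{k+4i}\OO/x^k\OO$ be the group generated by all these values $b_g(s)$. Each of its elements is a sum of at most $q^{4i}$ generators. So $\xi\ge\xi(0)/2$ on $\mathcal G$, if $\eta$ is small in terms of $i$. Since $E_j\varphi(\Lambda)>0$, it follows that
\begin{equation}\label{eq:G}
\#\left(\mathcal G\cap x^{k+a}\OO/x^k\OO\right)\le2\theta^{-1}q^{\beta a}\qquad(0\le a\le4i).
\end{equation}

For the rest of this step, constants do not depend on $i$. As $\beta<1$, the bound \eqref{eq:G} shows that $\mathcal G$ does not contain $x^{k+a_0}\OO/x^k\OO$, for a constant $a_0$. Hence there is $\lambda$ with $q^{-k-a_0}<|\lambda|\le q^{-k}$ such that $\psi(\lambda b)=1$ on $\mathcal G$. Lemma \ref{lem:char} applies to the polynomials $\lambda b_g$ and their differences. For any such polynomial $P$, it gives
\[
\|P\|\ll1+|P(1)|\ll1+|c_3|.
\]
By the second inequality and Lemma \ref{lem:drift}(2), $|b_g(1)|\ll q^{k+3i}$. So by \eqref{eq:G}, $b_g(1)$ takes $O(q^{3\beta i})$ values modulo $x^k\OO$. By the first inequality, this value determines $b_g$ up to $O(q^k)$. By Lemma \ref{lem:drift}(3), $Z_j\cap B_j^-\Lambda$ meets $O(q^{3\beta i})$ orbits of $B_j$. Thus $Z_j$ is $\gamma_1$-thin at level $j$ if $i$ is large.

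\smallskip
\noindent\textbf{Step 3: Many lattices lie in most $Z_j$.}
Take $\eps$ from Proposition \ref{prop:cover}, and let $N=A\tau$, where $A$ is a large multiple of $i$. Then $\ell\le\eps N$, and our assumption on $M(t)$ gives $q^N\le M(t)^\eps$.

Partition the set where $E_j\varphi\le0$ for some $1\le j\le N$ according to the largest such $j$. The $j$-th piece is $u(x^j\OO)$-invariant, so the integral of $\varphi$ over it is at most zero. Therefore
\begin{equation}\label{eq:pos}
\mu_t\{E_j\varphi>0\text{ for all }1\le j\le N\}\ge\tfrac12S^{-5}.
\end{equation}

By Jensen's inequality, $E_j\sqrt{E_{j-4i}f_b}\le\sqrt{E_jf_b}$. At a lattice that is not $\eta$-flat for $f_b$ at level $j$, strict concavity improves this by a factor $\rho=\rho(q,i,\eta)<1$. Fix $b$ and a residue class modulo $4i$. Let $\nu(\Lambda)$ count the levels $1\le j\le N$ in that class at which $\Lambda$ is not $\eta$-flat for $f_b$. Iterating, and using $S^{-5}\le f_b\le2$, we get $\mu_t(\rho^{-\nu})\le2S^{5/2}$.

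There are $R=4iq^{4i}$ choices of $b$ and of the residue class. So the lattices for which flatness fails at more than $\eps N$ levels have measure at most $2RS^{5/2}\rho^{\eps N/R}$. For large $A$ this is at most $S^{-6}$. By \eqref{eq:pos}, the lattices lying outside at most $\eps N$ of the $Z_j$ have measure $\gg S^{-5}$. By Step 2 and Proposition \ref{prop:cover}, they have measure $O(S^{-\eps A})$. This is a contradiction once $\eps A>5$ and $S$ is large.
\end{proof}

\end{document}
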